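\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title[Number fields without wandering points]{Iterated Mahler measures: the number fields without wandering points}
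\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} The Mahler measure is a self-map of $\Qbar$. We show that only units can have an infinite orbit under this map, and we list all number fields in which every orbit is finite, answering a question of Dubickas. The largest such fields have degree $12$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha\in\Qbar\subset\mathbb{C}$ have minimal polynomial $a(z-\alpha_1)\cdots(z-\alpha_d)$ over $\Z$, with $a>0$. Its \emph{Mahler measure}
\[M(\alpha):=a\prod_{i=1}^d\max\{1,|\alpha_i|\}\]
is an algebraic integer, and so we may iterate $M$ and form the \emph{orbit}
\[\Orb_M(\alpha):=\big\{M^k(\alpha):k\geq0\big\}.\]
We call $\alpha$ \emph{preperiodic} if this set is finite and \emph{wandering} otherwise. The sequence $M(\alpha),M^2(\alpha),\dots$ is nondecreasing. Hence a finite orbit ends at a fixed point of $M$, that is, at a positive integer, a Pisot number, or a Salem number. This dynamical system was introduced in \cite{DubClose} and studied further in \cite{DubNumbers,FPZ1,FPZ2}. In this paper we answer the following question, which Dubickas put to the authors of \cite{FPZ2}.

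\begin{question}\label{question} Which number fields contain a wandering point for $M$?
\end{question}

Zhang showed that there are no wandering points of degree at most $3$; see \cite[\S1]{FPZ2}. Fili, Pottmeyer, and Zhang \cite{FPZ2} answered Question \ref{question} for fields of degree at most $5$, for abelian fields, and for Galois fields of degree at most $9$. They also found wandering points in all fields of degree $d\geq5$ with Galois group $A_d$ or $S_d$ \cite[Theorem 3]{FPZ1}. The wandering points in these papers are all units, and it is left open in \cite[\S1]{FPZ2} whether a field can contain a wandering point without containing a wandering unit. Our first result rules this out in a strong form.

\begin{theorem}\label{thm:nonunits} Every algebraic number that is not a unit is preperiodic for $M$.
\end{theorem}

\begin{remark} The size of the orbit in Theorem \ref{thm:nonunits} cannot be bounded in terms of the degree and the norm; see \cite{DubNumbers} and \cite[Theorem 1]{FPZ1}.
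\end{remark}

To state the classification, we need a name for the fields generated by Salem numbers and their conjugates. Throughout, a \emph{biquadratic} field is a Galois extension of $\Q$ with group $(\Z/2\Z)^2$, and a cubic field is \emph{complex} if it is not totally real.

\begin{definition} Let $F\neq\Q$ be a totally real number field. A \emph{Salem extension} of $F$ is a field $F(\sqrt{\delta})$, where $\delta\in F$ is positive under exactly one embedding of $F$.
\end{definition}

\begin{theorem}\label{thm:main} A number field $K$ contains no wandering point for $M$ if and only if it is one of the following: \vspace{.1cm}
\begin{enumerate}
\item[\textup{(1)}] A field of degree at most $3$, or the Galois closure of a complex cubic field. \vspace{.1cm}
\item[\textup{(2)}] A real biquadratic field, or a CM field whose maximal real subfield is biquadratic or has degree at most $3$. \vspace{.1cm}
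\item[\textup{(3)}] A totally imaginary quartic field, or the compositum of such a field with a real quadratic field. \vspace{.1cm}
\item[\textup{(4)}] A Salem extension of a real quadratic, cyclic cubic, or real biquadratic field. \vspace{.1cm}
\item[\textup{(5)}] A field $F(\sqrt{\delta},\sqrt{\delta'})$, where $F$ is real quadratic, $F(\sqrt{\delta})$ is a Salem extension, and $\delta\delta'$ is a totally negative element of $F$. \vspace{.1cm}
\item[\textup{(6)}] A field $F(\sqrt{\delta},\sqrt{\sigma\delta})$, where $F$ is cyclic cubic, $\sigma$ generates $\Gal(F/\Q)$, and $F(\sqrt{\delta})$ is a Salem extension.
\end{enumerate}
\end{theorem}

Reading off the degrees of the fields on this list, we obtain a sharp bound.

\begin{corollary} There is a number field of degree $n$ without wandering points if and only if $n\in\{1,2,3,4,6,8,12\}$. In particular, every number field of degree greater than $12$ contains a wandering unit.
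\end{corollary}

The authors of \cite{FPZ2} report that they could not find a field of degree greater than $8$ without wandering points. By Theorem \ref{thm:main}, such fields exist and are exactly those of type (6).

\begin{example} Let $\delta=2\cos(2\pi/7)$ and $F=\Q(\delta)$. The other two conjugates of $\delta$ are negative and the norm of $\delta$ is $1$. Hence the splitting field of
\[z^6+z^4-2z^2-1\]
is of type (6). It has degree $12$ and Galois group $A_4$, and all of its elements are preperiodic.
\end{example}

The main observation behind Theorem \ref{thm:main} is that the orbit of a unit never leaves the Galois module that the unit generates. Therefore, if this module contains no Pisot or Salem number, then the unit wanders, and we need not follow its orbit at all. In Section \ref{sec:irreducible} we use this to show that a field without wandering units involves only a few kinds of irreducible representations. On sums of these, the dynamics can be computed by hand; see Section \ref{sec:exceptional} for the fields on our list and Section \ref{sec:classification} for all others. The proof of Theorem \ref{thm:nonunits}, in Section \ref{sec:nonunits}, is an independent convexity argument.

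\section{Notation and tools from the theory of units}\label{sec:notation}
The following notation is in force throughout.
\begin{align*}
G,\ G_K\;\;\;& \text{the absolute Galois groups of $\Q$ and of a number field $K\subset\Qbar$.}\\
c\;\;\;& \text{complex conjugation.}\\
N\;\;\;& \text{the closed subgroup of $G$ generated by the conjugates of $c$.}\\
K^+\;\;\;& \text{the maximal totally real subfield of $K$, i.e., the fixed field of $NG_K$.}\\
X_K\;\;\;& \text{the set $G/G_K$ of embeddings of $K$.}\\
\Q[X]_0\;\;\;& \text{the functions $X\rightarrow\Q$ with sum zero, for a finite $G$-set $X$.}\\
U,\ U_K\;\;\;& \text{the spaces $\overline{\Z}^{\times}\otimes\Q$ and $\mathcal{O}_K^\times\otimes\Q=U^{G_K}$, written additively.}\\
\ell\;\;\;& \text{the linear map $U\rightarrow\R$ induced by $\log|\cdot|$.}\\
f_x\;\;\;& \text{the function $g\mapsto\ell(gx)$ on $G$, for $x\in U$.}\\
\E[\varphi;A]\;\;\;& \text{the integral of $\varphi$ over $A\subseteq G$ for the Haar probability measure.}
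\end{align*}
A \emph{module} is a finite dimensional $\Q$-vector space on which $G$ acts through a finite quotient, and it is \emph{odd} if $c$ acts as $-1$. A \emph{constituent} of $K$ is an irreducible summand of $\Q[X_K]_0$; equivalently, it is a nontrivial irreducible module $V$ with $V^{G_K}\neq0$.

We have $\ell(cx)=\ell(x)$. Moreover, $\ell$ is injective on $U^c$, since a real unit of absolute value $1$ is $\pm1$. In particular,
\begin{equation}\label{eq:zero}
\ell(x)=0\quad\text{if and only if}\quad cx=-x.
\end{equation}
We use Dirichlet's unit theorem in the following two forms.

\begin{theorem}[Dirichlet's Unit Theorem]\label{thm:dirichlet} Let $K$ be a number field and let $V$ be a nontrivial irreducible module.
\begin{enumerate}
\item[\textup{(1)}] The map $x\mapsto f_x$ identifies $U_K\otimes\R$ with the space of $c$-invariant functions $X_K\rightarrow\R$ with sum zero.
\item[\textup{(2)}] The map $\iota\mapsto\ell\circ\iota$ identifies $\Hom_G(V,U)\otimes\R$ with the space of $c$-invariant linear maps $V\rightarrow\R$.
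\end{enumerate}
\end{theorem}

Statement (2) follows by applying (1) to a Galois field that splits $V$ and using Frobenius reciprocity. Note that it implies that $U$ has no nonzero odd submodule.

We also need the fact, due to Adler and Marcus \cite{AdlerMarcus}, that $M(\alpha)$ is strictly larger than the absolute value of each of its other conjugates. We call this the \emph{Perron property}. With these tools in hand, we transfer the problem to $U$.

\begin{definition} For nonzero $x\in U$, let
\[Tx:=\sum_{y\in Gx,\ \ell(y)>0}y.\]
We call $x$ \emph{terminal} if this sum has exactly one term. We call $x$ \emph{preperiodic} if $x=0$ or some $T^kx$ is terminal, and otherwise we say that $x$ \emph{wanders}.
\end{definition}

The sum is not empty, by Theorem \ref{thm:dirichlet}(1). Clearly $Tx\in U^c$ and $T(qgx)=qTx$ for all $g\in G$ and all rational $q>0$. Moreover,
\begin{equation}\label{eq:max}
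f_{Tx}(g)\leq f_{Tx}(1)\qquad\text{for all $g\in G$},
\end{equation}
since $gTx$ is a sum of distinct elements of $Gx$.

\begin{lemma}\label{lem:transfer} A unit $\alpha$ is preperiodic for $M$ if and only if its class $x\in U$ is preperiodic.
\end{lemma}
\begin{proof} We may assume that $x\neq0$. Every element of $Gx$ is the class of the same number of conjugates of $\alpha$, so the class of $M^k(\alpha)$ is a positive multiple of $T^kx$. If $\alpha$ is preperiodic, then some $M^k(\alpha)$ is fixed by $M$. It then has only one conjugate outside of the unit circle, and $T^kx$ is terminal. Conversely, if $T^kx$ is terminal, then so is $T^{k+1}x$. Hence all conjugates of $\beta=M^{k+1}(\alpha)$ outside of the unit circle have the same absolute value, and the Perron property gives $M(\beta)=\beta$.
\end{proof}

The next two lemmas are our means of computing $T$.

\begin{lemma}\label{lem:components} Let $W_1\oplus\dots\oplus W_r$ be a direct sum of submodules of $U$, and let $x=\sum x_i\neq0$ with $x_i\in W_i$.
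\begin{enumerate}
\item[\textup{(1)}] The $W_i$-component of $Tx$ is the unique $x_i'\in W_i^c$ with $\ell(x_i')=\#Gx\cdot\E[f_{x_i};f_x>0]$.
\item[\textup{(2)}] If $f_x(g)=0$, then $f_{x_i}(g)=0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof} Statement (1) follows from the formula $Tx=\#Gx\int_{f_x>0}gx\,dg$, and statement (2) follows from (\ref{eq:zero}).
\end{proof}

By a \emph{sign} we mean a random variable taking the values $\pm1$ with equal probability. We say that three real numbers \emph{form a triangle} if each is less than the sum of the other two.

\begin{lemma}\label{lem:signs} Let $\epsilon_1,\epsilon_2$ be independent signs, and let $\epsilon_3$ be a sign that is independent of $(\epsilon_1,\epsilon_2)$, or equal to $\epsilon_1\epsilon_2$, or equal to $-\epsilon_1\epsilon_2$. Let $f=\sum b_i\epsilon_i$ with $b_i\geq0$, and let $m_i=\E[\epsilon_i;f>0]$.
\begin{enumerate}
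\item[\textup{(1)}] If $b_1>b_2+b_3$, then $(m_1,m_2,m_3)=(\frac12,0,0)$.
\item[\textup{(2)}] If the $b_i$ form a triangle, then $(m_1,m_2,m_3)=(\frac14,\frac14,\frac14)$.
\item[\textup{(3)}] If $b_1=b_2+b_3$, then $f$ takes the value $0$.
\end{enumerate}
\end{lemma}
\begin{proof} In case (1), $f>0$ exactly when $\epsilon_1=1$. In case (2), $f>0$ exactly when at least two of the $\epsilon_i$ are $1$. The values of the $m_i$ follow. For (3), at least one of the patterns $\pm(1,-1,-1)$ occurs.
\end{proof}

Finally, we describe the modules attached to Salem numbers. Let $F(\sqrt{\delta})\subset\R$ be a Salem extension, let $s=[F:\Q]$, and let $\omega:G_F\rightarrow\{\pm1\}$ be its quadratic character. We call
\[W=\Ind_{G_F}^G\omega\]
a \emph{Salem module} with \emph{trace field} $F$ and \emph{character} $\omega$. It is the direct sum of $s$ lines $g\lambda$, with $g\in X_F$. The group $N\subseteq G_F$ preserves each line, and $c$ acts on $g\lambda$ by the sign of $g\delta$. That is,
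\begin{equation}\label{eq:omega}
\omega(g^{-1}cg)=1\quad\text{if and only if}\quad g\in G_F.
\end{equation}
Thus $N$ acts on the $s$ lines by distinct nontrivial characters, $W$ is irreducible, and $W^c=\lambda$. In particular, $W$ determines $F$ and $\omega$. By Theorem \ref{thm:dirichlet}(2), $U$ contains exactly one copy of $W$, with which we identify $W$. As $\ell$ vanishes on all of the lines except $\lambda$, we have
\begin{equation}\label{eq:salem}
f_x(hg)=\omega(h)f_x(g)\;\;\text{for $x\in W$, $h\in G_F$},\qquad\text{and}\qquad f_\theta=\ell(\theta)\,\omega\;\;\text{for $\theta\in W^c$};
\end{equation}
here and below, $\omega$ is extended by zero outside of $G_F$. Hence every nonzero $\theta\in W^c$ is terminal. The formulas in (\ref{eq:salem}) also hold when $W=U_k$ for a real quadratic field $k$, with $F=\Q$ and $\omega$ the character of $k$.

\section{Non-units: averaging and finite orbits}\label{sec:nonunits}
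After normalization, $M$ acts on the logarithms of the conjugates of an algebraic integer by an averaging operator. The operator changes from step to step, but it always preserves the mean, and for a non-unit the mean is positive.

\begin{proof}[(Proof of Theorem \ref{thm:nonunits})] Since $M(0)=1$, we may assume that $\alpha\neq0$. Let $\Gamma$ be the Galois group of the normal closure of $\Q(\alpha)$. This field contains the algebraic integers $\beta_k=M^k(\alpha)$ for $k\geq1$. Define $\varphi_1:\Gamma\rightarrow\R$ by $\varphi_1(g)=\log|g\beta_1|$. If $\alpha$ has degree $d$, has $j$ conjugates outside of the unit circle, and has a minimal polynomial with leading coefficient $a$ and constant term $b$, then the mean of $\varphi_1$ is
\[\mu=\Big(1-\frac jd\Big)\log a+\frac jd\log|b|.\]
At least one of $a$ and $|b|$ exceeds $1$, because $\alpha$ is not a unit. Moreover, $a\geq|b|$ if $j=0$, and $|b|>a$ if $j=d$. Therefore $\mu>0$. Now define inductively
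\[S_k=\{g\in\Gamma:\varphi_k(g)>0\}\qquad\text{and}\qquad\varphi_{k+1}(g)=\frac{1}{\#S_k}\sum_{h\in S_k}\varphi_k(gh).\]
Then $\varphi_k$ is a positive multiple of $g\mapsto\log|g\beta_k|$, and it has mean $\mu$. The Perron property gives $\varphi_k(1)=\max\varphi_k\geq\mu$, and so $1\in S_k$.

The Euclidean norms $\|\varphi_k\|$ are nonincreasing. Hence we may choose a subsequence along which $S_k=S$ is constant and $\varphi_k$ converges to some $\varphi$. Along this subsequence, $\varphi_{k+1}$ converges to the average of the translates $g\mapsto\varphi(gh)$ with $h\in S$. This average and each of the translates all have norm $\lim\|\varphi_k\|$. By strict convexity the translates coincide, and since $1\in S$ they are equal to $\varphi$. It follows that $\varphi=\varphi(1)\geq\mu$ on the group generated by $S$. For large $k$ in the subsequence, $\varphi_k$ is therefore positive on this group. In other words, $S$ is a subgroup of $\Gamma$.

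Fix such a $k$. Then $S$ permutes the conjugates of $\beta_k$ outside of the unit circle, so it fixes $\beta_{k+1}$. On the other hand, if $g\notin S$, then $gS$ is disjoint from $S$ and $\varphi_{k+1}(g)\leq0$. Thus $\beta_{k+1}$ is its own only conjugate outside of the unit circle, and $M(\beta_{k+1})=\beta_{k+1}$.
\end{proof}

\section{Irreducible modules: Pisot and Salem types}\label{sec:irreducible}
We call $\Q[X_F]_0$ a \emph{quadratic module} if $F$ is a real quadratic field and a \emph{cubic module} if $F$ is a cubic field. The goal of this section is the following restriction.

\begin{theorem}\label{thm:constituents} If $K$ contains no wandering unit, then every constituent of $K$ is odd, quadratic, cubic, or a Salem module.
\end{theorem}

We first identify the module generated by a terminal element. This amounts to the classical description of the multiplicative relations among the conjugates of a Pisot or Salem number; compare to \cite{Mignotte,Salem}.

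\begin{lemma}\label{lem:terminal} Let $y\in U$ be terminal with $\ell(y)>0$, and let $X=Gy$. Then $cy=y$, and the module generated by $y$ is either a Salem module or isomorphic to $\Q[X]_0$.
\end{lemma}
\begin{proof} We have $cy=y$ because $\ell(cy)>0$. Suppose first that $\ell(z)<0$ for all $z\in X\smallsetminus\{y\}$, and let $\sum n_zz=0$ be a rational relation. After applying an element of $G$, we may assume that $n_y$ is the largest coefficient. Since $\sum z=0$, we get $\sum(n_y-n_z)\ell(z)=0$, and so all of the $n_z$ are equal. Hence $X$ spans a copy of $\Q[X]_0$.

Otherwise $\ell(z)=0$ for some $z\in X$, and then $X=-X$ by (\ref{eq:zero}). It follows that $\ell(z)=0$, and so $cz=-z$, for all $z\neq\pm y$. Thus $c$ preserves each pair $\{\pm z\}$ and fixes the elements of exactly one pair. Therefore the stabilizers of $\{\pm y\}$ and of $y$ cut out a totally real field and a Salem extension of it. The span of $X$ is a nonzero quotient of the corresponding Salem module, which is irreducible.
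\end{proof}

An irreducible module $V=\Q[X]_0$ with $\#X\geq4$ has many embeddings in $U$ when $c$ has a fixed point in $X$. We will show that, apart from two families, some embedding avoids all terminal elements. This is a statement about permutation groups, which we now set up.

Let $\Gamma$ be a transitive permutation group on a set $X$ of size $n\geq4$, and assume that $V=\Q[X]_0$ is irreducible. Let $c\in\Gamma$ satisfy $c^2=1$ and have a fixed point. We give $V_\R=V\otimes\R\subset\R^X$ the standard inner product. Call a subgroup $\Delta\leq\Gamma$ \emph{admissible} if $c\in\Delta$ and $\Q[\Gamma/\Delta]_0\cong V$. Given $a\in V_\R^c$, a \emph{witness} for $a$ is a pair $(\Delta,v)$, with $\Delta$ admissible and $v$ a unit vector in $V_\R^\Delta$, such that
\[\langle a,gv\rangle\leq0\qquad\text{for all $g\in\Gamma\smallsetminus\Delta$}.\]

\begin{proposition}\label{prop:witness} Unless $\Gamma$ is cyclic or dihedral of prime degree, the vectors $a\in V_\R^c$ with no witness form a nonempty open set.
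\end{proposition}
\begin{proof} The set is open because the pairs $(\Delta,v)$ range over a compact space. To see that it is nonempty, we start with three observations.

First, $\Gamma$ is primitive, since $V$ is irreducible. Second, each point stabilizer $\Gamma_i$ has only orbits of size at least $3$ on $X\smallsetminus\{i\}$. Indeed, if the orbit of $j\neq i$ has size at most $2$, then $\Gamma_i\cap\Gamma_j$ is normal in both of the maximal subgroups $\Gamma_i$ and $\Gamma_j$. If these are distinct, then their intersection is normal in $\Gamma$, hence trivial, and $\Gamma$ is generated by two involutions. If they are equal, then they are normal in $\Gamma$, hence trivial. By primitivity, $\Gamma$ is then dihedral or cyclic of prime degree. Third, if $a\in V^c$ is nonzero, then its orbit spans $V_\R$. Since $\sum_g\langle a,gv\rangle=0$, any witness for such an $a$ satisfies
\begin{equation}\label{eq:positive}
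\langle a,v\rangle>0.
\end{equation}
We write $e_j$ for the projection to $V$ of the indicator function of $j\in X$.
\medskip

\noindent\textbf{Case 1: $n=4$.} Here $\Gamma$ is $A_4$ or $S_4$, admissible subgroups are point stabilizers, and $v$ is a multiple of some $e_j$. Hence a $c$-invariant vector with two entries equal to $1$ and two equal to $-1$ has no witness.
\medskip

\noindent\textbf{Case 2: $c$ has exactly one fixed point.} Comparing characters, $c$ has exactly one fixed point on $\Gamma/\Delta$ for every admissible $\Delta$. So $\Delta$ contains the centralizer $C$ of $c$. By (\ref{eq:positive}), a nonzero $a\in V^c$ orthogonal to $V^C$ has no witness, and it suffices to prove that $V^C\neq V^c$.

Suppose that $V^C=V^c$. Then $C$ and $\langle c\rangle$ have the same orbits on $X$. Hence $C$ is an elementary abelian $2$-group, and $c$ is its only element with exactly one fixed point. It follows that $C$ is its own normalizer, and so it is a Sylow subgroup. By Burnside's normal complement theorem \cite[Theorem 5.13]{Isaacs}, $\Gamma=O\rtimes C$. The involution $c$ centralizes no nontrivial element of $O$, so $O$ is abelian, and by primitivity $O$ is regular on $X$. Thus $C$ is a point stabilizer whose orbits have size at most $2$, a contradiction.
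\medskip

\noindent\textbf{Case 3: $n\geq5$ and $c$ fixes two points $0$ and $1$.} Let $a=e_0-e_1$. We first determine the witnesses for $a$ and then perturb $a$ to destroy them.

Consider the directed graph on $X$ with arcs $(g0,g1)$ for $g\in\Gamma$. All of its in-degrees and out-degrees are equal to some $k\geq3$. Let $d(Y)$ be the number of arcs leaving $Y\subseteq X$. We claim that
\begin{equation}\label{eq:cut}
d(Y)>k\qquad\text{whenever $2\leq\#Y\leq n-2$}.
\end{equation}
This is the usual argument with atoms; compare to \cite[\S3.3]{GodsilRoyle}. We have $d(Y)=d(X\smallsetminus Y)$, and both
\[d(Y\cap Y')+d(Y\cup Y')\qquad\text{and}\qquad d(Y\smallsetminus Y')+d(Y'\smallsetminus Y)\]
are at most $d(Y)+d(Y')$. If (\ref{eq:cut}) fails, choose a counterexample $Y$ with $d(Y)$ minimal and then with $\#Y$ minimal. Then $\#Y\leq n/2$, and $d(Y)$ is the minimum of $d$ over all nonempty proper subsets. By primitivity, some translate $Y'\neq Y$ meets $Y$, and $Y\cup Y'\neq X$. The two inequalities show that $Y\cap Y'$ and $Y\smallsetminus Y'$ also attain the minimum, so both are singletons. But then $\#Y=2$ and $d(Y)\geq2k-2>k$. This proves (\ref{eq:cut}).

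Now let $(\Delta,v)$ be a witness for $a$. By (\ref{eq:positive}), the difference $v(g0)-v(g1)=\langle a,g^{-1}v\rangle$ is positive exactly when $g\in\Delta$. Since $\Delta$ has index $n$, the function $v$ decreases along exactly $k$ of the $nk$ arcs. By (\ref{eq:cut}), every nonempty proper set of the form $\{v>t\}$ has size $1$ or $n-1$. Both sizes cannot occur, as $v$ would then decrease along at least $2k-1$ arcs. Hence $v$ is a multiple of some $e_j$, and (\ref{eq:positive}) shows that
\begin{equation}\label{eq:twowitnesses}
\text{either $\Delta=\Gamma_0$ and $v\in\R_{>0}\,e_0$,\quad or\quad $\Delta=\Gamma_1$ and $v\in\R_{<0}\,e_1$.}
\end{equation}

Let $E=\End_\Gamma(V_\R)$, let $E'\subset E$ be a linear complement to the scalars, and let $Z=X\smallsetminus\{0,1\}$. For each $j$, the map $A\mapsto A^te_j$ is an isomorphism from $E$ to $V_\R^{\Gamma_j}$, and
\[\langle a',gA^te_j\rangle=(Aa')(gj)\qquad\text{for all $a'\in V_\R$}.\]
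In particular, $\dim E\leq(n-1)/3$ by our second observation. Say that a function is \emph{one-signed} if it is $\geq0$ on all of $Z$ or $\leq0$ on all of $Z$. If $B\in E'$ and $Ba$ is one-signed, then $(1+\tau B)a\leq0$ on $X\smallsetminus\{0\}$ for small $\tau\neq0$ of the appropriate sign. This gives a witness for $a$, and (\ref{eq:twowitnesses}) forces $B=0$.

Let $\mathcal{Q}$ be the space of $c$-invariant functions on $Z$ modulo the restrictions of the functions $Ba$ with $B\in E'$. By the previous paragraph, the image $P\subseteq\mathcal{Q}$ of the nonnegative functions satisfies $P\cap-P=\{0\}$. Moreover, $P$ is a finitely generated cone, so it is closed. As
\[\dim\mathcal{Q}\geq\frac{n-2}{2}-\Big(\frac{n-1}{3}-1\Big)=\frac{n+2}{6}>1,\]
the set $\mathcal{Q}\smallsetminus\{0\}$ is connected, and therefore $\mathcal{Q}\neq P\cup-P$. Choose $b\in V_\R^c$ whose image in $\mathcal{Q}$ lies outside of $P\cup-P$. Then
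\begin{equation}\label{eq:onesigned}
\text{$Ba+tb$ is not one-signed for any nonzero $(B,t)\in E'\times\R$.}
\end{equation}

Suppose that $a+\epsilon b$ has a witness for every $\epsilon>0$. Along some sequence $\epsilon\rightarrow0$, these witnesses converge to one of the two in (\ref{eq:twowitnesses}). After rescaling, we obtain $B_\epsilon\in E'$ with $B_\epsilon\rightarrow0$ such that $(1+B_\epsilon)(a+\epsilon b)$ is one-signed. On $Z$, this function equals $B_\epsilon a+\epsilon b+\epsilon B_\epsilon b$. Dividing by $\epsilon+\|B_\epsilon\|$ and passing to a limit, we contradict (\ref{eq:onesigned}).
\end{proof}

For the two remaining families we follow an orbit directly. Cyclic fields and quintic fields were treated in \cite{FPZ2}.

\begin{lemma}\label{lem:dihedral} Let $F$ have prime degree $p\geq5$ and cyclic or dihedral Galois group. Then $F$ contains a wandering unit.
\end{lemma}
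\begin{proof} We may assume that $F\subset\R$. Identify $X_F$ with $\Z/p\Z$ so that $G$ acts by maps $j\mapsto\pm j+b$ and $G_F$ fixes $0$. Let $u(j)=\cos(2\pi j/p)$, let $I=\{j:u(j)>0\}$, and let $\Lambda=\sum_{j\in I}u(j)$. Note that $u$ has no zeros and that $\#I\geq3$. If $x\in U_F$ and $f_x$ is positive exactly on $I$, then $Tx\in U_F$ and $f_{Tx}$ is the convolution $f_x*1_I$.

On functions with sum zero, convolution with $1_I$ is a symmetric operator whose eigenvalues are sums of $u$ over subsets of $\Z/p\Z$. These lie in $[-\Lambda,\Lambda]$, and $u*1_I=\Lambda u$. Hence
\[\|\Lambda^{-1}f_{Tx}-u\|\leq\|f_x-u\|.\]
By Theorem \ref{thm:dirichlet}(1), we may choose $f_x$ as close to $u$ as we like. Then every $f_{T^kx}$ is positive exactly on $I$. Since $T^kx$ has $p$ distinct conjugates, it is never terminal.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:constituents})] Let $V$ be a constituent of $K$ that is neither odd nor a Salem module. By Theorem \ref{thm:dirichlet}(2), there are embeddings $\iota:V\rightarrow U$. Each $\iota(V)$ contains a nonzero element of $U_K$ together with its iterates, and so it contains a terminal element $y$ with $\ell(y)>0$. By Lemma \ref{lem:terminal}, $V\cong\Q[X]_0$ for a transitive $G$-set $X$ on which $c$ has a fixed point. If $\#X\leq3$, then $V$ is quadratic or cubic.

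Suppose that $\#X\geq4$, and let $\Gamma$ be the image of $G$ in the symmetric group of $X$. For any $\iota$, write $\ell\circ\iota=\langle a,\cdot\,\rangle$ with $a\in V_\R^c$. By Lemma \ref{lem:terminal}, the terminal element of $\iota(V)$ and its stabilizer yield a witness for $a$. These vectors $a$ are dense in $V_\R^c$, so Proposition \ref{prop:witness} shows that $\Gamma$ is cyclic or dihedral of prime degree $p\geq5$. As $V^{G_K}\neq0$, the image of $G_K$ in $\Gamma$ is intransitive, and so it fixes a point. Thus $K$ contains a field as in Lemma \ref{lem:dihedral}, a contradiction.
\end{proof}

\section{Exceptional fields: finite orbits}\label{sec:exceptional}
In this section we prove that the fields listed in Theorem \ref{thm:main} contain no wandering units. We start with the small cases; compare to \cite{FPZ2}.

\begin{lemma}\label{lem:small} If $K$ is of type \textup{(1)} or \textup{(2)} in Theorem \ref{thm:main}, then every $x\in U_K$ is preperiodic.
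\end{lemma}
\begin{proof} If $\ell$ is positive on all conjugates of $x$ except for one, say $z$, then $Tx=-z$ is terminal. This settles fields of degree at most $3$. For a real biquadratic field, there remains the case in which $\ell$ is positive on two of four conjugates. Then $Tx$ is fixed by an involution, so it has only two conjugates and is terminal. If $K$ is the Galois closure of a complex cubic field, then $Tx\in U_K^c$ comes from a cubic field. Finally, if $K$ is a CM field, then $U_K=U_{K^+}$.
\end{proof}

For the remaining fields, the idea is that the totally real part of an orbit grows faster than the rest and eventually takes over.

\begin{proposition}\label{prop:growth} Let $F$ be a real quadratic, cyclic cubic, or real biquadratic field, and let $W_1$ and $W_2$ be Salem modules with trace field $F$. If $F$ is biquadratic, assume that $W_1=W_2$. Then every element of $U_F+W_1+W_2$ is preperiodic.
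\end{proposition}
\begin{proof} Suppose that $x$ wanders. For $k\geq1$, write $T^kx=y+\theta_1+\theta_2$ with $y\in U_F$ and $\theta_i\in W_i^c$, where $\theta_2=0$ if $W_1=W_2$. Let $t_i=\ell(\theta_i)$, numbered so that $|t_1|\geq|t_2|$, and let $f=f_{T^kx}$. By (\ref{eq:salem}),
\[f=\ell(y)+t_1\omega_1+t_2\omega_2\;\;\text{on $G_F$},\]
while $f=\ell(\sigma y)$ on the coset corresponding to $\sigma\neq1$ in $\Gal(F/\Q)$. If $W_1\neq W_2$, then the characters $\omega_1$ and $\omega_2$ are independent signs on $G_F$. Let $w\in\{0,\frac14,\frac12,\frac34,1\}$ be the proportion of $G_F$ on which $f>0$, and let $P=\{\sigma\neq1:\ell(\sigma y)>0\}$. Up to a common positive factor, $T$ replaces $y$ by $(w+\sum_{\sigma\in P}\sigma)y$, and it replaces $(t_1,t_2)$ by
\[(0,0)\;\;\text{if $w\in\{0,1\}$},\qquad\big(\tfrac12|t_1|,0\big)\;\;\text{if $w=\tfrac12$},\qquad\big(\tfrac14|t_1|,\tfrac14|t_2|\big)\;\;\text{if $w\in\{\tfrac14,\tfrac34\}$}.\]
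No iterate lies in $U_F$, by Lemma \ref{lem:small}, so the first case never occurs. Rescale the iterates so that $|t_1|$ is independent of $k$. Then each step multiplies $y$ by
\[m=1+2\sum_{\sigma\in P}\sigma\;\;\;\text{if $w=\tfrac12$},\qquad\qquad m=4w+4\sum_{\sigma\in P}\sigma\;\;\;\text{if $w\in\{\tfrac14,\tfrac34\}$}.\]

Since $w\neq1$, we have $\ell(y)\leq2|t_1|$. Then (\ref{eq:max}) gives $\ell(\sigma y)\leq4|t_1|$ for all $\sigma$. These numbers sum to zero, so $y$ stays bounded. On the other hand, for each complex character $\chi$ of $\Gal(F/\Q)$, the number $\chi(m)$ is an integer of $\Q(\sqrt{-3})$ congruent to $1$ modulo $2$. Thus $|\chi(m)|^2$ is a positive integer. It follows that, for all large $k$,
\begin{equation}\label{eq:nogrowth}
|\chi(m)|=1\qquad\text{whenever the $\chi$-component of $y$ is nonzero}.
\end{equation}

We claim that, for such $k$, the set $P$ is empty or contains every $\sigma\neq1$. Suppose not, so that $y\neq0$ and $F$ is not quadratic. If $F$ is cubic and $\chi\neq1$, then $\chi(m)$ is $1+2\zeta$, $1+4\zeta$, or $3+4\zeta$ for a primitive cube root of unity $\zeta$, contradicting (\ref{eq:nogrowth}). If $F$ is biquadratic, then $t_2=0$ and $w=\frac12$. Name the nontrivial automorphisms so that $P=\{\sigma\}$ or $P=\{\rho,\rho\sigma\}$, and let $\chi$ have kernel $\{1,\sigma\}$. Then $\chi(m)=\pm3$, so that $\sigma y=-y$ by (\ref{eq:nogrowth}). But then $\ell(\rho y)$ and $\ell(\rho\sigma y)$ are nonzero and of opposite sign, contradicting the shape of $P$. This proves the claim.

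If $P$ contains every $\sigma\neq1$, then $m$ acts on $U_F$ as a negative scalar, and $P$ is empty at the next step. Hence we may fix a large $k$ for which $P$ is empty. If $w=\frac34$, then $m=3$, so $y=0$ by (\ref{eq:nogrowth}); but $y=0$ forces $w\leq\frac12$. If $w=\frac14$, then $T^kx$ is terminal. If $w=\frac12$, then $m=1$, so the next iterate has $P=\varnothing$, $t_2=0$, and $w=\frac12$, and it is terminal. Each case is a contradiction.
\end{proof}

We now turn to quartic fields. The following description of their units is also used in Section \ref{sec:classification}.

\begin{lemma}\label{lem:quartic} Let $L$ be a totally imaginary quartic field that is not CM, and let $\psi:G\rightarrow\{\pm1\}$ record which of the two complex places of $L$ is induced by $g$. Then $U_L$ lies in a Salem module $W$ of dimension $2$ or $3$, say with trace field $F$ and character $\omega$. If $\chi$ is the character of a real quadratic field $k$, then the Salem module $W_\chi$ with trace field $F$ and character $\chi\omega$ contains a nonzero $x_\chi\in U_{kL}$, and $f_{x_\chi}$ is a multiple of $\chi\psi$.
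\end{lemma}
\begin{proof} Let $x$ span $U_L$, so that $f_x=b\psi$ for some $b\neq0$. Since $L$ has no real quadratic subfield, $x$ has four conjugates. The space $\Q[X_L]_0^c$ is a line and $U$ has no nonzero odd submodule, so $x$ generates an irreducible module $W$, which is not quadratic. The conjugates of $Tx$ are among the six sums of two conjugates of $x$. These form three opposite pairs, on which $\ell$ takes the values $\pm2b$, $0$, and $0$. Hence $Tx$ is terminal, and it has a conjugate with $\ell=0$ because $W$ is not quadratic. By the proof of Lemma \ref{lem:terminal}, $W$ is a Salem module, and $\dim W\leq3$. For $x_\chi$ we take the image of $x\otimes1$ under an isomorphism $W\otimes\chi\cong W_\chi$.
\end{proof}

\begin{proposition}\label{prop:quartic} With $L$ and $k$ as in Lemma \ref{lem:quartic}, every $x\in U_{kL}$ is preperiodic.
\end{proposition}
\begin{proof} The space $U_{kL}$ has dimension $3$, so it is spanned by $U_k$, $U_L$, and $x_\chi$. If $k=F$, then Proposition \ref{prop:growth} applies. Otherwise $U_k$, $W$, and $W_\chi$ are distinct irreducible modules. Let $x\neq0$ and write
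\[f_x=b_0\chi+b_1\psi+b_2\chi\psi,\]
where $\chi$ and $\psi$ are independent signs. By Lemmas \ref{lem:components}(2) and \ref{lem:signs}(3), no $|b_i|$ equals the sum of the other two. If some $|b_i|$ exceeds that sum, then $Tx$ lies in one of the three modules and is terminal. Otherwise Lemmas \ref{lem:components}(1) and \ref{lem:signs}(2) give
\[f_{Tx}=t_0\chi+t_1\omega+t_2\chi\omega,\]
where $t_0,t_1,t_2$ form a triangle. Now $\chi$ and $\omega$ are independent signs on $G_F$, and $\omega=0$ elsewhere. Let $s=[F:\Q]$. As long as the $t_i$ form a triangle, the map $T$ multiplies them, up to a common factor, by
\[\frac1{4s}+\frac{s-1}{2s}=\frac{2s-1}{4s},\qquad\frac1{4s},\qquad\frac1{4s}.\]
Hence the inequalities $t_1<t_0+t_2$ and $t_2<t_0+t_1$ persist, and after finitely many steps $t_0\geq t_1+t_2$. Equality is excluded as before. The next iterate then lies in $U_k$ and is terminal.
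\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main}, sufficiency)] By Theorem \ref{thm:nonunits} and Lemma \ref{lem:transfer}, we need only consider $U_K$. Lemma \ref{lem:small} covers types (1) and (2). It also covers type (3) when the quartic field is CM, and Proposition \ref{prop:quartic} covers the rest of type (3).

In types (4), (5), and (6), the field $K$ is multiquadratic over the totally real field $F$. So $U_K$ is spanned by $U_F$ and the $(-1)$-eigenspaces in $U_{F'}$ of the quadratic subextensions $F'/F$. This eigenspace is zero if $F'$ is CM. If $F'$ is a Salem extension, then it lies in the Salem module of the real conjugate of $F'$. Hence one Salem module occurs in type (4), and at most two occur in type (5). In type (6), the three subextensions are all Salem extensions, but those given by $\delta$ and $\sigma\delta$ are conjugate, so again at most two modules occur. In each case Proposition \ref{prop:growth} applies.
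\end{proof}

\section{All other fields: wandering units}\label{sec:classification}
It remains to show that the list in Theorem \ref{thm:main} is complete. In view of Theorem \ref{thm:constituents}, we look for wandering elements in sums of quadratic, cubic, and Salem modules. Most of them are non-terminal elements $x$ for which $Tx$ is a positive multiple of a conjugate of $x$. Note that $x$ is not terminal if $f_x$ takes two different positive values.

\begin{lemma}\label{lem:majority} Let $W_1,W_2,W_3$ be quadratic modules, or Salem modules with a common trace field $F$, whose characters $\omega_1,\omega_2,\omega_3$ are multiplicatively independent. If $\theta_i\in W_i^c$ and the $\ell(\theta_i)$ form a triangle, then $x=\theta_1+\theta_2+\theta_3$ wanders.
\end{lemma}
\begin{proof} By Lemma \ref{lem:signs}(2), $\E[\omega_i;f_x>0]$ is positive and independent of $i$. So $Tx$ is a positive multiple of $x$, and $x$ is not terminal.
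\end{proof}

\begin{lemma}\label{lem:forbidden} A number field contains a wandering unit if it contains any of the following: \vspace{.1cm}
\begin{enumerate}
\item[\textup{(1)}] A real multiquadratic field of degree $8$.
\item[\textup{(2)}] Two non-isomorphic cubic fields.
\item[\textup{(3)}] The Galois closure of a totally real, non-cyclic cubic field.
\item[\textup{(4)}] A Salem extension of a non-cyclic cubic field.
\item[\textup{(5)}] A Salem extension of a quadratic field $F$ and a real quadratic field $k\neq F$.
\item[\textup{(6)}] A real biquadratic field $B$ and a totally imaginary quartic field $L$ that is not CM.
\end{enumerate}
\end{lemma}
\begin{proof} Statements (1) and (3) are contained in \cite{FPZ2}, and (1) is also immediate from Lemma \ref{lem:majority}. We are free to replace the field by a conjugate.

For (2), the two fields are linearly disjoint. Choose an element in each of their unit spaces whose three conjugates have $\ell$ close to $2$, $-1$, $-1$. The sum $x$ of these has nine conjugates, and $\ell$ is positive on five of them. Adding these five shows that $Tx$ is twice a conjugate of $x$.

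For (3), let $y_0,y_1,y_2$ be the conjugates of an element of the unit space of the cubic field, with $\ell(y_1)>\ell(y_0)>\ell(y_2)$. The conjugates of $z=y_1-y_2$ are the six differences $y_i-y_j$, and
\[Tz=(y_1-y_0)+(y_0-y_2)+(y_1-y_2)=2z.\]

For (4), assume that the extension is real, and let $\theta$ span the $c$-fixed line of its Salem module, with $t=\ell(\theta)>0$. Choose $y_0$ in the unit space of the cubic field so that $(\ell(y_0),\ell(y_1),\ell(y_2))$ is close to $(0,2t,-2t)$. Then
\[T(y_0+\theta)=\theta+y_0+2y_1=\theta+z,\]
with $z$ as above. Since $|f_z|>t$ everywhere, $f_{\theta+z}$ and $f_z$ are positive on the same set. This set is stable under $N$, so $f_\theta$ has integral zero over it. Hence $T(\theta+z)$ is a positive multiple of $z$, which wanders.

For (5), assume again that the extension is real. Let $\omega$ be its character and let $\chi$ be the character of $k$. Choose $x$ with $f_x=t_1\omega+t_0\chi$ and $t_1>t_0>0$. Then $f_x$ has the sign of $\omega$ on $G_F$ and the sign of $\chi$ elsewhere, so that $\E[\omega;f_x>0]=\E[\chi;f_x>0]=\frac14$. Thus $Tx$ is a positive multiple of $x$, and $x$ is not terminal.

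For (6), we use the notation of Lemma \ref{lem:quartic} and let $x$ span $U_L$. Suppose first that $F\subseteq B$. Then $G_{BL}$ preserves the two lines of $W$ and fixes $x$. So it fixes the component of $x$ in $W^c$, which is nonzero, and (5) applies. Otherwise $F\cap B=\Q$. Let $\chi_1$ and $\chi_2$ generate the character group of $B$. Then $\psi,\chi_1\psi,\chi_2\psi$ are independent signs, and $\omega,\chi_1\omega,\chi_2\omega$ are independent characters of $G_F$. Scale $x,x_{\chi_1},x_{\chi_2}$ so that the constants $|f_x|,|f_{x_{\chi_1}}|,|f_{x_{\chi_2}}|$ form a triangle. By Lemma \ref{lem:signs}(2), the element $T(x+x_{\chi_1}+x_{\chi_2})$ is of the form in Lemma \ref{lem:majority}.
\end{proof}

For the rest of the paper, $K$ is a number field with no wandering unit, $H=G_K$, and $X=X_K$. We first deal with cubic subfields.

\begin{lemma}\label{lem:cubic} If $K$ contains a complex cubic field, then $K$ is that field or its Galois closure. In any case, $K^+$ is $\Q$, quadratic, cubic, or biquadratic.
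\end{lemma}
\begin{proof} A cubic module $\Q[X_F]_0$ is a constituent of $K$ exactly when $K$ contains a conjugate of $F$. So $K$ has at most one cubic constituent $V$, by Lemma \ref{lem:forbidden}(2). Suppose that it has one, with multiplicity $m\leq2$, and that either $F$ is complex or $K$ is totally real. Let $R$ be the group generated by the squares of elements of $N$ in the first case, and of elements of $G$ in the second. By Theorem \ref{thm:constituents}, $R$ acts trivially on all constituents other than $V$, and it acts on $X_F$ as a cyclic group of order $3$. Hence all of its orbits on $X$ have size $3$. Computing the dimension of $\Q[X]^R$ in two ways, we get $\#X/3=\#X-2m$, so $\#X=3m$. If $m=1$, then $K$ is cubic. If $m=2$, then $F$ is not cyclic, $H$ acts trivially on $V$, and $K$ is the Galois closure of $F$.

This proves the first statement. For the second, apply the above and Lemma \ref{lem:forbidden}(3) to $K^+$ if it has a cubic constituent. If it has none, then it is multiquadratic by Theorem \ref{thm:constituents}, and Lemma \ref{lem:forbidden}(1) applies.
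\end{proof}

Assume from now on that $K$ contains no complex cubic field. By Theorem \ref{thm:constituents}, $N$ acts on every constituent of $K$ by diagonal matrices with entries $\pm1$. Hence it acts on $X$ through an elementary abelian $2$-group. Let $Y=N/(N\cap H)\subseteq X$ be the $N$-orbit of the base point, and let
\[\Xi=\Hom\big(N/(N\cap H),\{\pm1\}\big),\qquad\text{so that}\qquad\#\Xi=[K:K^+].\]
We also view each $\eta\in\Xi$ as an element of $\Q[X]$ supported on $Y$. It is an eigenvector for $N$, and $H$ permutes these eigenvectors in the same way that it permutes $\Xi$ by conjugation. Define
\[\hat\eta(g)=\eta(g^{-1}cg)\qquad\text{and}\qquad A_\eta=\{g\in G:\hat\eta(g)=1\}.\]
The map $\eta\mapsto\hat\eta$ is multiplicative and injective.

A nontrivial $\eta$ occurs in a constituent that is either odd or a Salem module. In the first case $\hat\eta=-1$; we then call $\eta$ \emph{odd} and set $s_\eta=\infty$. In the second case $\eta$ is the character of one of the lines of the module. Its stabilizer $G_\eta\leq G$ is the stabilizer of that line, and $A_\eta$ is a left coset of $G_\eta$. We let $F_\eta$ be the fixed field of $G_\eta$, which is conjugate to the trace field, and we set $s_\eta=[F_\eta:\Q]\geq2$.

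In both cases $\hat\eta$ has mean $2/s_\eta-1$. On the other hand, $\sum_{\eta\in\Xi}\hat\eta\geq0$ by orthogonality of characters. Integrating over $G$, we obtain the inequality that bounds the degree of $K$:
\begin{equation}\label{eq:budget}
\sum_{\eta\neq1}\Big(1-\frac{2}{s_\eta}\Big)\leq1,\qquad\text{with equality only if}\quad\sum_{\eta\in\Xi}\hat\eta=0.
\end{equation}
To make use of (\ref{eq:budget}), we need to recover subfields of $K$ from $\Xi$, and we need to control the characters with $s_\eta=2$.

\begin{lemma}\label{lem:subfields} Let $\eta\in\Xi$ be nontrivial and not odd.
\begin{enumerate}
\item[\textup{(1)}] $H$ fixes $\eta$ if and only if $F_\eta\subseteq K^+$. In this case $K$ contains a Salem extension $F_\eta(\sqrt\delta)$ such that $g\delta>0$ exactly when $g\in A_\eta$.
\item[\textup{(2)}] Suppose that $\#\Xi\leq4$, that $s_\eta\in\{2,3\}$, and that the $H$-orbit of $\eta$ has size $s_\eta$. Then $K$ is of type \textup{(3)} in Theorem \ref{thm:main}.
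\end{enumerate}
\end{lemma}
\begin{proof} The first assertion of (1) holds because $N\subseteq G_\eta$. In both parts, the sum of the $H$-orbit of $\eta$ in $\Q[X]$ projects to a nonzero $H$-fixed vector $x$ in some Salem constituent $W$. In (1), $x$ lies in the line with character $\eta$, and its stabilizer cuts out the required extension.

In (2), $H$ permutes the components $x_j$ of $x$ in the lines of $W$ transitively. Hence $G$ preserves the set $\{\pm x_j\}$, and so it preserves the square or cube with vertices $\sum\pm x_j$. Consider the four vertices of the square, or the four long diagonals of the cube. On this set $N$ is transitive, $c$ has no fixed point, and $H$ has a fixed point. This gives a totally imaginary quartic field $L\subseteq K$ that is not CM and satisfies $[K^+L:K^+]=4$. Therefore $K=K^+L$.

By Lemma \ref{lem:forbidden}(6), $K^+$ is not biquadratic. Suppose that it is cubic. Since $G=G_\eta H$, the group $G_\eta$ is transitive on the three $N$-orbits in $X$, and so some $g\in G_\eta$ permutes them cyclically. However, $G_\eta$ acts by $\pm1$ on the $\eta$-line of every Salem constituent that has one. Thus $g^2$ fixes the vector $\eta\in\Q[X]$, and hence its support $Y$, a contradiction. By Lemma \ref{lem:cubic}, $[K^+:\Q]\leq2$.
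\end{proof}

\begin{lemma}\label{lem:twofields} All $\eta\in\Xi$ with $s_\eta=2$ have the same field $F_\eta$.
\end{lemma}
\begin{proof} If $s_\eta=2$, then $\pm\hat\eta$ is the quadratic character of $F_\eta$. Suppose that $\eta_1$ and $\eta_2$ give different quadratic fields $F_1$ and $F_2$. Then $\eta_3=\eta_1\eta_2$ gives the third quadratic subfield $F_3$ of $F_1F_2$. Hence $K$ has Salem constituents $W_1,W_2,W_3$ with trace fields $F_1,F_2,F_3$. By (\ref{eq:omega}), the restrictions of their characters to $N$ are distinct and satisfy $\omega_3=\omega_1\omega_2$.

Let $x=x_1+x_2+x_3\neq0$ with $x_i\in W_i$. By (\ref{eq:salem}), Lemma \ref{lem:signs} applies on each coset $Ng$, with $b_i=|f_{x_i}(g)|$. By Lemma \ref{lem:components}(2), its case (3) occurs only when all of the $b_i$ vanish. So each coset contributes nonnegatively to $\E[f_{x_i};f_x>0]$. The contribution is positive if $b_i$ exceeds the sum of the other two, or if the three form a triangle.

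Now choose nonzero $x_i\in W_i^H$. Each $|f_{x_i}|$ is constant on the two cosets of $G_{F_i}$. If no $f_{x_i}$ has a zero, scale the $x_i$ so that the $|f_{x_i}(1)|$ form a triangle, and let $x=x_1+x_2+x_3$. If $f_{x_1}$, say, vanishes on a coset of $G_{F_1}$, then $f_{x_2}$ does not vanish identically there, and we let $x=x_1+qx_2$ for a small rational $q>0$. In both cases $x\in U_K$ and
\[f_{Tx}=t_1\omega_1+t_2\omega_2+t_3\omega_3,\]
where all $t_i\geq0$ and at least two are positive. For each $i$ there is a coset of $G_{F_1F_2}$ on which only $\omega_i$ is nonzero. Hence a positive $t_i$ stays positive under $T$, and it is a value of the function. As $t_1+t_2+t_3$ is a larger value, no iterate is terminal. This is a contradiction.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main}, necessity)] Let $K$ have no wandering point. By Lemma \ref{lem:cubic}, we may assume that it contains no complex cubic field, so that the discussion above applies. Let $\Xi_0$ be the subgroup of those $\eta\in\Xi$ for which $\hat\eta$ or $-\hat\eta$ is a character of $G$. It consists of the trivial character, the odd character if there is one, and the characters with $s_\eta=2$. Each $\eta\notin\Xi_0$ contributes at least $\frac13$ to (\ref{eq:budget}), so there are at most three of these. Hence either $\Xi=\Xi_0$ or $\#\Xi\leq4$, and there are four cases.
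\medskip

\noindent\textbf{Case 1: $\Xi=\Xi_0$.} If no $\eta$ has $s_\eta=2$, then $K$ is totally real or CM, and it is of type (1) or (2) by Lemma \ref{lem:cubic}. Otherwise, let $F$ be the quadratic field in Lemma \ref{lem:twofields} and let $\chi$ be its character. Every $\hat\eta$ lies in $\{\pm1,\pm\chi\}$, so $\#\Xi\leq4$. If $F\not\subseteq K^+$, then $K$ is of type (3) by Lemma \ref{lem:subfields}(2). If $F\subseteq K^+$, then $K^+=F$ by Lemmas \ref{lem:subfields}(1), \ref{lem:forbidden}(5), and \ref{lem:cubic}. Then Lemma \ref{lem:subfields}(1) shows that $K$ is of type (4) when $\#\Xi=2$ and of type (5) when $\#\Xi=4$.
\medskip

\noindent\textbf{Case 2: $\Xi=\{1,\eta\}$ with $\eta\notin\Xi_0$.} Here $H$ fixes $\eta$ and $s_\eta\geq3$. By Lemmas \ref{lem:subfields}(1) and \ref{lem:cubic}, the field $K^+=F_\eta$ is cubic or biquadratic, and $K$ is a Salem extension of it. By Lemma \ref{lem:forbidden}(4), $K$ is of type (4).
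\medskip

\noindent\textbf{Case 3: $\#\Xi=4$ and $\Xi_0=\{1,\eta_0\}$.} We show that this case does not occur. Let $\eta$ and $\eta'=\eta\eta_0$ be the other two characters. By (\ref{eq:budget}), $\eta_0$ is not odd, so $F_0=F_{\eta_0}$ is quadratic. If $F_0\not\subseteq F_\eta$, then $\hat\eta\hat\eta_0$ has mean zero on each left coset of $G_\eta$, which would give $s_{\eta'}=2$. Hence $F_0\subseteq F_\eta$, and likewise $F_0\subseteq F_{\eta'}$. So $s_\eta$ and $s_{\eta'}$ are at least $4$. By (\ref{eq:budget}) both equal $4$, and the sets $A_{\eta_0},A_\eta,A_{\eta'}$ partition $G$.

The vectors $\eta_0$ and $\eta+\eta'$ in $\Q[X]$ are fixed by $H$. Project them to nonzero vectors $x_0$ and $x_1$ in Salem constituents $W_0$ and $W_1$, of dimensions $2$ and $4$. Viewed in $U$, these lie in $U_K$. Moreover, $f_{x_0}$ is supported on $A_{\eta_0}$, while $f_{x_1}$ is supported on $A_\eta\cup A_{\eta'}$. Hence, for large rational $q$, the element $x=T(x_0+qx_1)$ satisfies
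\[f_x=t_0\omega_0+t_1\omega_1\qquad\text{with $t_1>t_0>0$}.\]
The trace field $F_1$ of $W_1$ is a quadratic extension of $F_0$. By (\ref{eq:omega}), $\omega_0$ and $\omega_1$ restrict to distinct nontrivial characters of $N$. As $f_x$ has the sign of $\omega_1$ on $G_{F_1}$ and the sign of $\omega_0$ on the rest of $G_{F_0}$, we find that
\[\E[\omega_0;f_x>0]=\E[\omega_1;f_x>0]=\tfrac18.\]
Thus $Tx$ is a positive multiple of the non-terminal element $x$, a contradiction.
\medskip

\noindent\textbf{Case 4: $\Xi=\{1,\eta_1,\eta_2,\eta_3\}$ and $\Xi_0=\{1\}$.} By (\ref{eq:budget}), every $s_{\eta_i}$ equals $3$ and the sets $A_{\eta_i}$ partition $G$. If $H$ permutes the $\eta_i$ transitively, then $K$ is of type (3) by Lemma \ref{lem:subfields}(2). Otherwise $H$ fixes one of them, say $\eta_1$. Then $F=F_{\eta_1}$ equals $K^+$, and it is cyclic by Lemmas \ref{lem:subfields}(1) and \ref{lem:forbidden}(4). The other $F_{\eta_i}$ are not linearly disjoint from $F$, because $A_{\eta_i}\cap A_{\eta_1}=\varnothing$, and so they equal $F$. By Lemma \ref{lem:subfields}(1), $K$ contains three Salem extensions $F(\sqrt{\delta_i})$, with the $\delta_i$ positive under three different embeddings. Any two of these extensions generate $K$. If two of them are isomorphic, then $K$ is of type (6).

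Suppose that no two are isomorphic. Then their Salem modules $W_i$ have distinct characters $\omega_i$. The product $\omega_1\omega_2\omega_3$ is nontrivial by (\ref{eq:omega}), so the $\omega_i$ are independent. Choose a nonzero $x_i$ in the $\eta_i$-line of $W_i$. Then $x_i\in U_K$, and the functions $f_{x_i}$ have the disjoint supports $A_{\eta_i}$. By Lemma \ref{lem:components}(1), we may scale the $x_i$ so that $T(x_1+x_2+x_3)$ is of the form in Lemma \ref{lem:majority}. This contradiction completes the proof.
\end{proof}

\end{document}
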